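\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum automorphisms of locally finite trees]{Unitary representations of the quantum automorphism group of a locally finite tree}
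\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the category of tubular partitions from homogeneous rooted trees to all locally finite trees, with or without a root, and find bases and defining relations for its linear realisation. We use it to classify the unitary representations of the quantum automorphism group of any such tree, compact or not, and to decompose their tensor products.
\end{abstract}

\maketitle

\section{Introduction}

Woronowicz's Tannaka--Krein theorem \cite{Wor} recovers a compact quantum group from its finite-dimensional unitary representations and their intertwiners. It is most effective when the intertwiners can be drawn. The basic example is Wang's quantum symmetric group $S_n^+$ \cite{Wang}, whose intertwiners are spanned by non-crossing partitions, or equivalently by Temperley--Lieb diagrams \cite{Ban99,BS}.

Trees are the natural next case. The quantum automorphism group of a finite tree is built from the $S_n^+$ by free products and free wreath products \cite{DKRSZ}. Representations of free wreath products were studied by Lemeux and Tarrago \cite{LT} and by Fima and Pittau \cite{FP}. The work of Banica \cite{Ban02}, Tarrago and Wahl \cite{TW} and Valvekens \cite{Val} connects them with the Fuss--Catalan diagrams and free products of Bisch and Jones \cite{BJ}. For the infinite homogeneous rooted tree $X^*$, Brownlowe and Robertson introduced \emph{tubular partitions}, and proved that these span the intertwiners between a generating family of representations of the quantum automorphism group $\mathbb{A}_X$ \cite[Theorem~4.1]{BR}.

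Without a root, compactness is usually lost. Rollier and Vaes \cite{RV} showed that every connected locally finite graph has a locally compact quantum automorphism group, and described its equivariant bimodules by planar graphs; see also \cite{Rol}. These bimodules do not give a classification of the unitary representations: an irreducible bimodule can be reducible as a representation, and the representations can come in continuous families. For the classical automorphism group of a regular tree, Ol'shanskii \cite{Ol} classified the irreducible unitary representations as spherical, special or cuspidal; see also \cite{FN,Am}. We know of no quantum counterpart in the literature, even for regular trees.

This paper treats all locally finite trees at once. The answers are expressed through the quotient $Y$ of the tree by its classical automorphism group, a directed graph with integer weights. Our main result, Theorem~\ref{thm:main}, makes two principal assertions.
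\begin{itemize}
\item An explicit set of tubular partitions is a \emph{basis} for the intertwiners that respect the bimodule structure. All relations are generated by Jones--Wenzl idempotents at the arrows of weight $1$, $2$ and $3$. For $X^*$, the spanning half of this statement is the theorem of Brownlowe and Robertson.
\item Every unitary representation splits uniquely into two parts. One is a sum of irreducible \emph{cuspidal} representations, indexed by explicit walks in $Y$. The other is given by a family of isometries, one for each arrow of $Y$, subject only to being unitary at arrows of weight $1$.
\end{itemize}
Theorem~\ref{thm:tensor} then decomposes all tensor products. In particular, we list the irreducible unitary representations of the quantum automorphism group of a regular tree, and find that it is of type I.

For rooted trees, the list of irreducible representations can also be assembled recursively from the work on free products cited above, so the main novelty lies in the non-compact case. Our diagrams are a version of those in \cite{BJ}, and the auxiliary algebra in Section~\ref{sec:int} is modelled on one in \cite{RV}. Studying representations with fixed vectors through Hecke algebras is classical; see \cite{BLRW} for trees.

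In Section~\ref{sec:prelim} we fix notation for trees and their quantum automorphisms. In Section~\ref{sec:cat} we define tubular partitions over $Y$ and determine their structure. In Section~\ref{sec:TK} we state and prove the main result. Section~\ref{sec:tensor} contains the tensor products and examples.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Pi$ is a locally finite tree with at least one edge, with or without a root. Its automorphism group, which fixes the root if there is one, is denoted by $\Gamma$. Inner products are linear in the second variable.

\subsection{Trees and types}

We work with a directed tree $S$. If $\Pi$ is rooted, then $S=\Pi$ with edges directed towards the root, and there are two \emph{kinds} of vertex: the root and the others. If $\Pi$ is unrooted, then $S$ has three kinds of vertex: the vertices, edges and flags of $\Pi$. A \emph{flag} is an ordered pair $(x,x')$ of adjacent vertices, and it points to $x$ and to $\{x,x'\}$. In both cases $\Gamma$ is the group of kind-preserving automorphisms of the tree $S$, and the stabilisers $\Gamma_x$ are compact and open. Walks may ignore directions. We write $[x,x']$ for the geodesic from $x$ to $x'$.

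Let $Y=\Gamma\backslash S$. Its vertices are called \emph{types}, and $X^a$ is the set of vertices of $S$ of type $a$. The graph $Y$ has no loops, and at most one arrow joins any two types. If $f:a\to b$ is an arrow, then each $x\in X^a$ has exactly one neighbour $p_f(x)$ in $X^b$. The fibres of $p_f$ have a common size $n_f\ge1$, the \emph{weight} of $f$. We put
\[
\ell_f=1,\ 2,\ 4,\ \infty\qquad\text{according as}\qquad n_f=1,\ 2,\ 3,\ \text{or } n_f\ge4 .
\]

A walk $w=a_0a_1\cdots a_m$ in $Y$ has length $|w|=m$ and reverse $\bar w$, and is \emph{trivial} if $m=0$. Concatenation is written $ww'$. We write $X^w$ for the set of walks $\bx=x_0\cdots x_m$ in $S$ of type $w$. A \emph{geodesic type} is the type of a geodesic.

\begin{definition}
Let $f:a\to b$ be an arrow. The step $ab$ goes \emph{up} $f$, the step $ba$ goes \emph{down} $f$, and the walk $d_f=bab$ is a \emph{dip}. A \emph{run} along $f$ is a walk that uses only $f$. A walk is \emph{admissible} if, for every $f$, it contains no run along $f$ of length greater than $\ell_f$. It is \emph{cuspidal} if it is admissible, has length greater than $2$, and both begins and ends with a dip.
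\end{definition}

A geodesic type contains no dip. Recall that a partition of the vertices is \emph{equitable} if any two vertices in the same class have equally many neighbours in each class. The partition into types is equitable.

\begin{lemma}\label{lem:trans}
Fix an equitable partition of $S$ that refines the kinds. Two geodesics that visit the same sequence of classes are conjugate under $\Gamma$.
\end{lemma}

\begin{proof}
Consider a class-preserving isomorphism between finite subtrees. In each class, a vertex of the domain has as many neighbours outside the domain as its image has outside the range. So the isomorphism extends to the $1$-neighbourhoods of the subtrees. Iterating gives an element of $\Gamma$.
\end{proof}

\subsection{Quantum automorphisms of a tree}

A \emph{magic unitary} over a $*$-algebra is a matrix of self-adjoint idempotents in which distinct entries of a row or column are orthogonal, and each row and column sums to $1$. Infinite sums are meant strictly: after multiplication by a fixed element of the algebra, only finitely many terms are non-zero.

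Let $\cA$ be the universal $*$-algebra generated by a magic unitary $(u_{xy})$, indexed by the vertices of $\Pi$, that commutes with the adjacency matrix. If there is a root $o$, we also require $u_{oo}=1$. The commutation is equivalent to
\begin{equation}\label{eq:adj}
u_{xy}u_{x'y'}=0\quad\text{whenever exactly one of $x\sim x'$ and $y\sim y'$ holds.}
\end{equation}
With $\Delta(u_{xy})=\sum_z u_{xz}\otimes u_{zy}$, this is a multiplier Hopf $*$-algebra with a left-invariant functional $\varphi$ such that $\varphi(\alpha^*\alpha)>0$ for $\alpha\ne0$. In the unrooted case this is \cite[Theorem~A]{RV}. In the rooted case $\cA$ is a Hopf $*$-algebra generated by finite magic unitaries, one for each level, and $\varphi$ is its Haar state; for $X^*$ the enveloping $C^*$-algebra is $\mathbb{A}_X$. We write $\G$ for the associated locally compact quantum group. Each $\gamma\in\Gamma$ gives a character $u_{xy}\mapsto\delta_{x,\gamma y}$ of $\cA$.

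In the unrooted case we extend $u$ to $S$ by
\begin{equation}\label{eq:flags}
u_{(x,x'),(y,y')}=u_{xy}u_{x'y'},\qquad u_{\{x,x'\},\{y,y'\}}=u_{xy}u_{x'y'}+u_{xy'}u_{x'y},
\end{equation}
and by zero between different kinds. The formula for $\Delta$ remains valid. For tuples $\bx,\by\in S^{m+1}$ we put $u_{\bx\by}=u_{x_0y_0}\cdots u_{x_my_m}$. The next proof uses two known devices: an argument for graphs without quadrangles \cite{Sch}, and colour refinement, as in \cite{DKRSZ}.

\begin{lemma}\label{lem:univ}
The matrix $(u_{xy})_{x,y\in S}$ is a magic unitary, and
\begin{equation}\label{eq:geo}
u_{xy}u_{x'y'}=0\quad\text{unless $[x,x']$ and $[y,y']$ have the same type.}
\end{equation}
If they have the same type, then $u_{xy}u_{x'y'}=u_{[x,x'],[y,y']}$. Conversely, if a $*$-algebra is generated by a magic unitary $\tilde u$ indexed by $S$ and satisfying \eqref{eq:geo}, then $u_{xy}\mapsto\tilde u_{xy}$ defines a $*$-homomorphism.
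\end{lemma}

\begin{proof}
Suppose $\Pi$ is unrooted, and $x\sim x'$, $y\sim y'$ in $\Pi$. If $z\sim y'$ and $z\neq y$, then $y'$ is the only common neighbour of $y$ and $z$. So $0=\sum_t u_{xy}u_{x't}u_{xz}=u_{xy}u_{x'y'}u_{xz}$. Hence $u_{xy}u_{x'y'}=u_{xy}u_{x'y'}u_{xy}$, and taking adjoints shows that the two factors commute. It follows that the flag entries and the edge entries form magic unitaries. The flag entry in \eqref{eq:flags} is dominated by $u_{xy}$ and by the edge entry, so it is orthogonal to the other entries in their rows and columns. Thus \eqref{eq:adj} holds on $S$. In the rooted case this is true by definition.

Let $C$ be a class of the equivalence relation on $S$ generated by $u_{xy}\ne0$. Sum $u_{xy}u_{x'y'}$ over the neighbours $x'\in C$ of $x$ and $y'\in C$ of $y$, in both orders. We find that $x$ and $y$ have equally many neighbours in $C$ whenever $u_{xy}\neq0$. By Lemma~\ref{lem:trans}, $u_{xy}=0$ unless $x$ and $y$ have the same type. Inserting a row sum for each interior vertex of $[x,x']$ now gives
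\[
u_{xy}u_{x'y'}=\sum_{\by}u_{[x,x'],\by},
\]
where $\by$ runs over the walks from $y$ to $y'$ of the same type as $[x,x']$. If this is non-zero, then $d(y,y')\le d(x,x')$, and equality holds by symmetry. So the only term is $\by=[y,y']$.

For the converse, the restriction of $\tilde u$ to $\Pi$ satisfies the defining relations of $\cA$. It remains to check \eqref{eq:flags} for $\tilde u$. A flag determines, and is determined by, the two vertices of $\Pi$ at distances $1$ and $3$ from it in $S$. So for $\phi=(x,x')$ and $\psi=(y,y')$, inserting row sums gives $\tilde u_{xy}\tilde u_{x'y'}=\tilde u_{xy}\tilde u_{\phi\psi}\tilde u_{x'y'}=\tilde u_{\phi\psi}$. In the same way, the edge entry is $\tilde u_{\phi,(y,y')}+\tilde u_{\phi,(y',y)}$.
\end{proof}

In particular, $\cA$ is spanned by the $u_{\bx\by}$ with $\bx,\by$ walks of the same type.

\subsection{Unitary representations}

For $\alpha\in\cA$ put $\hat\alpha=\varphi(\alpha^*\,\cdot\,)$. These functionals form a $*$-algebra $\hat\cA$ under convolution \cite{VD}. A unitary corepresentation $U$ of $\G$ gives a non-degenerate $*$-representation $\omega\mapsto(\id\otimes\omega)(U)$ of $\hat\cA$ on the same Hilbert space. This correspondence is bijective and preserves intertwiners; see \cite[Section~3]{BCT}, applied to the dual. We call either object a \emph{unitary representation} of $\G$. The tensor product of $U$ and $U'$ is $U_{13}U'_{23}$.

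For each walk $w$, the matrix $u^w=(u_{\bx\by})_{\bx,\by\in X^w}$ is a unitary representation on $\HH_w=\ell^2(X^w)$. An element $\omega\in\hat\cA$ acts by the matrix $(\omega(u_{\bx\by}))$, which has finitely many non-zero entries in each row and column. For finitely supported $\xi,\eta\in\HH_w$ we write
\[
u(\xi,\eta)=\sum_{\bx,\by}\overline{\xi(\bx)}\,\eta(\by)\,u_{\bx\by}\in\cA .
\]

A function $\theta:S^{m+1}\to\C$ is \emph{invariant} if $\sum_\by u_{\bx\by}\theta(\by)=\theta(\bx)1$ for all $\bx$. Applying the characters above shows that $\theta$ is then $\Gamma$-invariant. Left invariance of $\varphi$ says that $\bx\mapsto\varphi(u_{\bx\bz})$ is invariant for each tuple $\bz$.

\section{The category of tubular partitions over a tree}\label{sec:cat}

\subsection{Category structure}

\begin{definition}
Let $w,w'$ be walks in $Y$ with the same endpoints. Mark $|w|$ points on the top of a rectangle and $|w'|$ on the bottom. Label the resulting intervals, from left to right, by the types that $w$ and $w'$ visit. A \emph{tubular partition} $\rho\in\TT(w,w')$ is a pairing of the points by disjoint strings, up to isotopy, such that all intervals bordering the same region have the same label.
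\end{definition}

Each string lies along an arrow of $Y$, namely the one joining the labels on its two sides. The composite $\rho\circ\sigma$ is formed by stacking $\sigma$ on top of $\rho$ and erasing closed loops. Let $n(\rho,\sigma)$ be the product of the weights $n_f$ over those erased loops that lie along an arrow $f:a\to b$ and have the label $a$ on the inside. We write $\C\TT$ for the linear span of $\TT$, with product $\rho\sigma=n(\rho,\sigma)\,\rho\circ\sigma$.

Placing diagrams side by side, when the labels match, gives $\rho\boxtimes\sigma$. Turning $\rho$ upside down gives $\rho^*$. A \emph{cap} joins two consecutive upper points and has only through strings otherwise, and a \emph{cup} is the adjoint of a cap. Every tubular partition is a composite of caps and cups.

\subsection{Linear maps}

For $\bx\in X^w$ and $\by\in X^{w'}$, relabel the upper intervals by $\bx$ and the lower ones by $\by$. Put $\delta_\rho(\bx,\by)=1$ if the new labels are constant on each region, and $\delta_\rho(\bx,\by)=0$ otherwise. Define a bounded operator $T_\rho:\HH_w\to\HH_{w'}$ by $T_\rho e_\bx=\sum_\by\delta_\rho(\bx,\by)e_\by$, and put
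\[
\RR(w,w')=\spn\{T_\rho:\rho\in\TT(w,w')\}.
\]
For example, if $a_{i-1}=a_{i+1}$, then the cap at position $i$ gives the operator
\[
(C_i\xi)(x_0\cdots x_{i-1}x_{i+2}\cdots x_m)=\sum_{z\in X^{a_i},\ z\sim x_{i-1}}\xi(x_0\cdots x_{i-1}\,z\,x_{i-1}\,x_{i+2}\cdots x_m).
\]

Let $\HH_w(x,x')$ be the finite-dimensional subspace spanned by the walks from $x$ to $x'$. A matrix \emph{preserves endpoints} if it maps each $\HH_w(x,x')$ into $\HH_{w'}(x,x')$. Since $\HH_{ww'}(x,x'')=\bigoplus_{x'}\HH_w(x,x')\otimes\HH_{w'}(x',x'')$, such matrices have a product $\boxtimes$, and so do their ranges.

\begin{remark}\label{rem:BR}
For $\Pi=X^*$, the graph $Y$ is the ray $0\leftarrow1\leftarrow2\leftarrow\cdots$ and all weights are $|X|$. An object $(m;\alpha_1,\dots,\alpha_m)$ of \cite{BR} corresponds to the closed walk at $0$ with $m$ excursions, the $i$th of which steps to $1$, follows the walk of $\alpha_i$ shifted by $1$, and returns to $0$. The regions labelled $k\geq 1$ are the blocks at nesting depth $k$. Under this dictionary, $X^w$ is the set of generalised words, and $\TT$, $T_\rho$ and $u^w$ are as in \cite{BR}.
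\end{remark}

\begin{lemma}\label{lem:functor}
We have $T_\rho T_\sigma=n(\rho,\sigma)T_{\rho\circ\sigma}$, $T_{\rho\boxtimes\sigma}=T_\rho\boxtimes T_\sigma$ and $T_{\rho^*}=T_\rho^*$. Each $T_\rho$ is an endpoint-preserving intertwiner from $u^w$ to $u^{w'}$.
\end{lemma}

\begin{proof}
An entry of $T_\rho T_\sigma$ counts labellings of the regions of the stacked picture by vertices of $S$ of the given types, with adjacent regions receiving adjacent vertices and with prescribed labels at the top and bottom. The region inside an innermost loop along $f:a\to b$ has a single neighbour. It has $n_f$ possible labels if its type is $a$, and one if its type is $b$. Erasing loops one at a time gives the first formula. The other two are immediate.

For the last claim it suffices to treat caps, since adjoints of intertwiners are intertwiners. For $x\in X^{a_{i-1}}$ and $\by\in X^w$, \eqref{eq:geo} gives
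\[
\sum_{z\in X^{a_i},\ z\sim x}u_{xy_{i-1}}u_{zy_i}u_{xy_{i+1}}=u_{xy_{i-1}}\Big(\sum_{z\in S}u_{zy_i}\Big)u_{xy_{i+1}}=\delta_{y_{i-1},y_{i+1}}u_{xy_{i-1}},
\]
which is the required identity.
\end{proof}

\subsection{Simple objects}

Let $\KK_w=\bigcap_i\ker C_i\subseteq\HH_w$, and let $P_w$ be the projection onto it. We write $\pi_w$ for the subrepresentation of $u^w$ on $\KK_w$. We put $\KK_w(x,x')=P_w\HH_w(x,x')$, and use a superscript $0$ for finitely supported vectors.

If $g$ is a geodesic type, then it has no dip, so the sum defining each $C_i$ has one term. Hence $\KK_g$ is the closed span of the geodesics of type $g$.

\begin{lemma}\label{lem:ss}
We have $P_w\in\RR(w,w)$ and $P_{w'}\RR(w,w')P_w=\delta_{w,w'}\C P_w$. For each $w$ there are finitely many walks $v_i$ and $W_i\in\RR(v_i,w)$ with $W_i^*W_i=P_{v_i}\ne0$ and $\sum_iW_iW_i^*=1$.
\end{lemma}

\begin{proof}
The algebra $\RR(w,w)$ is a finite-dimensional $C^*$-algebra, and $1-P_w$ is a polynomial without constant term in $\sum_iC_i^*C_i$. This gives the first claim. A diagram other than an identity begins with a cap or ends with a cup, which gives the second.

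Since $1-P_w$ is a sum of operators factoring through shorter walks, induction gives $1=\sum_jA_jP_{v_j}B_j$ with $A_j,B_j$ in $\RR$. For a minimal projection $E\in\RR(w,w)$, some $EA_jP_{v_j}$ is non-zero. By the second claim, a multiple of it is a partial isometry from $P_{v_j}$ onto $E$. Now write $1$ as a sum of minimal projections.
\end{proof}

Thus the non-zero $\KK_w$ are the simple objects of a semisimple category. In the next result, $\cong$ is implemented by partial isometries in $\RR$. Define polynomials by $Q_0=1$, $Q_1=t$ and $Q_{k+1}=tQ_k-Q_{k-1}$. For a run of length $k$ along $f$, with $\epsilon$ more down steps than up steps, put $D=n_f^{\epsilon/2}Q_k(\sqrt{n_f})$. Let $D(w)$ be the product of these numbers over the maximal runs of $w$.

\begin{prop}\label{prop:fusion}
\leavevmode
\begin{enumerate}
\item Suppose $\KK_w\neq0$ and $s$ is a step from the end of $w$. Then $\KK_w\boxtimes\HH_s\cong\KK_{ws}\oplus\KK_{w^-}$ if $w=w^-\bar s$, and $\KK_w\boxtimes\HH_s=\KK_{ws}$ if $w$ does not end with $\bar s$. The mirror image statement also holds.
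\item $\KK_w\ne0$ if and only if $w$ is admissible. In that case $\sum_{x'}\dim\KK_w(x,x')=D(w)$ for every $x$ of the initial type of $w$.
\item Let $w,w'$ be admissible and composable. Suppose $w=w_0r$ and $w'=r'w_0'$, where $r,r'$ are maximal runs along the same arrow $f$, of lengths $k,l\ge1$. Then
\[
\KK_w\boxtimes\KK_{w'}\cong\bigoplus_{j=\max(0,\,k+l-\ell_f)}^{\min(k,l)}\KK_{w_0}\boxtimes\KK_{r_j}\boxtimes\KK_{w_0'},
\]
where $r_j$ is the run along $f$ of length $k+l-2j$ that starts where $r$ does. In all other cases $\KK_w\boxtimes\KK_{w'}=\KK_{ww'}$.
\end{enumerate}
\end{prop}

\begin{proof}
Caps occur only inside runs. So $\KK_w$ is the $\boxtimes$-product of the spaces of its maximal runs. This proves the second case of (1) and the last sentence of (3).

If $w=w^-\bar s$, let $C$ be the last cap of $ws$ and put $A=C(P_w\boxtimes1)$. The kernel of $A$ in $\KK_w\boxtimes\HH_s$ is $\KK_{ws}$, and its range lies in $\KK_{w^-}$. Bending the last string back recovers $P_w$ from $A$, so $A\neq0$. By Lemma~\ref{lem:ss}, $AA^*$ is a non-zero multiple of $P_{w^-}$. This proves (1).

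The dimension in (2) is independent of $x$, because $\RR$ commutes with $\Gamma$. It is therefore multiplicative under $\boxtimes$. It equals $n_f$ for a down step and $1$ for an up step. By (1), it equals $D$ for a run, provided the run one step shorter has a non-zero space. Now $Q_k(\sqrt{n_f})$ is positive for $k\le\ell_f$, and vanishes at $k=\ell_f+1$ when $n_f\le3$. Since $\KK_{rs}\subseteq\KK_r\boxtimes\HH_s$, this proves (2).

Finally, (1) and (2) say that runs along $f$ multiply like the $Q_k$ modulo $Q_{\ell_f+1}$, with no truncation if $\ell_f=\infty$. So (3) is the usual truncated Clebsch--Gordan rule.
\end{proof}

\subsection{Bases and relations}

Let $w$ be a closed walk at $a$ and $\rho\in\TT(a,w)$. For $0\le i\le|w|$, let $w_i$ be the walk formed by those of the first $i$ steps of $w$ that are paired with a step after the $i$th. We call $\rho$ \emph{admissible} if every $w_i$ is admissible. A general $\rho\in\TT(w,w')$ is \emph{admissible} if the element of $\TT(a,w'\bar w)$ obtained by bending its upper points down to the right is admissible.

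Let $r$ be a run of length $\ell_f+1$ along an arrow of weight $n_f\le3$. After rescaling caps and cups, $\C\TT(r,r)$ is the Temperley--Lieb algebra with loop value $\sqrt{n_f}$. Since $Q_k(\sqrt{n_f})\neq0$ for $k\le\ell_f$, it contains the Jones--Wenzl idempotent $J_r$ \cite{Wen}. This element is killed by every cap, and the coefficient of the identity diagram in it is $1$. An \emph{ideal} of $\C\TT$ is a family of subspaces closed under products and under $\boxtimes$ with arbitrary morphisms.

\begin{prop}\label{prop:basis}
The $T_\rho$ with $\rho\in\TT(w,w')$ admissible form a basis of $\RR(w,w')$. The kernel of $\rho\mapsto T_\rho$ is the ideal generated by the $J_r$.
\end{prop}

\begin{proof}
The image of $J_r$ has range in $\KK_r=0$, so the ideal lies in the kernel. Bending is invertible and preserves ideals, so we need only consider $\TT(a,w)$.

Draw $\rho$ so that the vertical line through the $j$th lower interval meets exactly $|w_j|$ strings, for every $j$. If $\rho$ is not admissible, then some $w_i$ contains a run $r$ of length $\ell_f+1$. Insert $J_r$ where the corresponding strings cross the $i$th line. Modulo the ideal, this expresses $\rho$ as a combination of diagrams in which $|w_i|$ is smaller and no $|w_j|$ is larger. By induction on $\sum_j|w_j|$, the admissible diagrams span modulo the ideal.

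It remains to see that their number is $\dim\RR(a,w)$, which is the multiplicity of $\KK_a$ in $\HH_w$. Let $s_1,\dots,s_m$ be the steps of $w$. Diagrams correspond to sequences $a=w_0,w_1,\dots,w_m=a$ in which $w_i=w_{i-1}s_i$ or $w_{i-1}=w_i\bar s_i$ for each $i$. Decompose $\HH_w=\HH_{s_1}\boxtimes\cdots\boxtimes\HH_{s_m}$ one factor at a time using Proposition~\ref{prop:fusion}(1) and (2). The copies of $\KK_a$ are indexed by exactly those sequences whose terms are all admissible.
\end{proof}

\section{Tannaka--Krein duality and the unitary dual}\label{sec:TK}

\begin{definition}
An \emph{isometric representation} $L$ of $Y$ consists of a Hilbert space $L_a$ for each type $a$, and an isometry $V_f:L_b\to L_a$ for each arrow $f:a\to b$, with $V_f$ unitary whenever $n_f=1$. A morphism is a uniformly bounded family of operators $L_a\to L'_a$ intertwining all $V_f$ and $V_f^*$.

A unitary representation of $\Gamma$ is \emph{elementary} if the vectors fixed by some $\Gamma_x$, $x\in S$, span a dense subspace.
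\end{definition}

For an unrooted tree, a representation is elementary exactly when it is generated by vectors fixed by pointwise stabilisers of edges. We can now state the main result.

\begin{thm}\label{thm:main}
Let $\Pi$ be a locally finite tree, with or without a root, and let $\G$ be its quantum automorphism group.
\begin{enumerate}
\item For walks $w,w'$ with the same endpoints, the $T_\rho$ with $\rho\in\TT(w,w')$ admissible form a basis for the endpoint-preserving intertwiners from $u^w$ to $u^{w'}$. The linear relations among all the $T_\rho$ are generated by the $J_r$.
\item Each isometric representation $L$ of $Y$ determines a unitary representation $\pi_L$ of $\G$. The assignment
\[
\big(L,(Z_w)_{w\ \mathrm{cuspidal}}\big)\longmapsto\pi_L\oplus\bigoplus_{w\ \mathrm{cuspidal}}Z_w\otimes\pi_w,
\]
where the $Z_w$ are Hilbert spaces, is an equivalence onto the category of all unitary representations of $\G$. In particular, the irreducible ones are, without repetition, the $\pi_w$ with $w$ cuspidal and the $\pi_L$ with $L$ irreducible up to equivalence. Restriction to $\Gamma$ is an equivalence between the $\pi_L$ and the elementary representations of $\Gamma$.
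\item If $\Pi$ is rooted, then the irreducible representations are also listed, without repetition, by the $\pi_w$ with $w$ an admissible closed walk at the root. We have $\dim\pi_w=D(w)$, and the fusion rules are given by Proposition~\ref{prop:fusion}(3).
\end{enumerate}
\end{thm}

We first determine the endpoint-preserving intertwiners. We then use them to split off the cuspidal representations, and finally identify what remains.

\subsection{Intertwiners}\label{sec:int}

\begin{prop}\label{prop:FFT}
Every endpoint-preserving matrix $A$ with $Au^w=u^{w'}A$ lies in $\RR(w,w')$.
\end{prop}

\begin{proof}
We construct an algebra in which the coefficients of the $\KK_v$ are linearly independent, and then map $\cA$ to it.

\emph{Step 1: the algebra.} Take the vector space with a basis of symbols $[\bx|\by]$, where $\bx,\by$ are walks in $S$ of the same type. Multiply symbols by concatenating both walks, with product zero if either concatenation is undefined. Let the involution reverse both walks. Extend the notation to $[\xi|\eta]$ for $\xi,\eta\in\HH_v^0$, antilinearly in $\xi$ and linearly in $\eta$. The elements $[\xi|B\eta]-[B^*\xi|\eta]$, for $B$ in $\RR$, span a $*$-ideal, because $\RR$ is closed under adding strings on either side and under left-right reflection. Let $\BB$ be the quotient.

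With $W_i$ as in Lemma~\ref{lem:ss}, put
\[
\Theta[\xi|\eta]=\sum_i\overline{W_i^*\xi}\otimes W_i^*\eta\ \in\ \bigoplus_v\overline{\KK_v^0}\otimes\KK_v^0 .
\]
For $B$ in $\RR$, each $W_j'^{\,*}BW_i$ is a scalar $\lambda_{ji}$ times $P_{v_i}$, and is zero unless $v_j'=v_i$. Hence both $\Theta[\xi|B\eta]$ and $\Theta[B^*\xi|\eta]$ equal $\sum_{i,j}\lambda_{ji}\overline{W_j'^{\,*}\xi}\otimes W_i^*\eta$. So $\Theta$ is well defined on $\BB$, and $\Theta[\xi|\eta]=\bar\xi\otimes\eta$ for $\xi,\eta\in\KK_v^0$.

\emph{Step 2: geodesics.} Let $\kappa(x,y;x',y')=\big[\,[x,x']\,\big|\,[y,y']\,\big]$ if the two geodesics have the same type, and let it be zero otherwise. We claim that for each fixed $x'$,
\begin{equation}\label{eq:kappa}
\sum_{y'}\kappa(x,y;x',y')\,\kappa(x',y';x'',y'')=\kappa(x,y;x'',y''),
\end{equation}
and that the same holds when we fix $y'$ and sum over $x'$.

We may assume that $x,y$ have the same type, and so do $x'',y''$. Let $g,g',h$ be the types of $[x,x']$, $[x',x'']$, $[y,y'']$. Define $B:\HH_{gg'}\to\HH_h$ on basis vectors as follows. It sends a concatenation $[z,z'][z',z'']$ of geodesics of types $g,g'$ to $[z,z'']$ if the latter has type $h$, and it sends all other walks to zero. Then $B=P_hT_\rho(P_g\boxtimes P_{g'})$, where $\rho$ consists of $(|g|+|g'|-|h|)/2$ nested caps at the junction, or $B=0$ if there is no such diagram in $\TT(gg',h)$. So $B$ lies in $\RR$. The left side of \eqref{eq:kappa} is $[e_{[x,x'][x',x'']}|B^*e_{[y,y'']}]$, and the right side is $[Be_{[x,x'][x',x'']}|e_{[y,y'']}]$. These are equal in $\BB$. The other version is symmetric.

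\emph{Step 3: a homomorphism.} Fix $o\in S$, and put
\[
t_{xy}=\sum_z\kappa(o,z;x,y),\qquad\tilde u_{xy}=t_{xy}t_{xy}^* .
\]
The sum is finite. By \eqref{eq:kappa} we have $t_{xy}^*t_{x'y'}=\kappa(x,y;x',y')$. So the $\tilde u_{xy}$ are self-adjoint idempotents satisfying \eqref{eq:geo}, and in particular they are orthogonal along rows and columns. Also by \eqref{eq:kappa}, the elements $\tilde u_{xy}t_{x'y'}=t_{xy}\kappa(x,y;x',y')$ sum to $t_{x'y'}$, over either $x$ or $y$, with finitely many non-zero terms. Thus $\tilde u$ is a magic unitary over the $*$-algebra it generates. Lemma~\ref{lem:univ} gives a homomorphism $\Phi:\cA\to\BB$ with $\Phi(u)=\tilde u$. Multiplying out the factors $t^*t$, we obtain
\begin{equation}\label{eq:corner}
t_{xy}^*\,\Phi(u(\xi,\eta))\,t_{x'y'}=[\xi|\eta]\qquad\text{for }\xi\in\HH_v(x,x'),\ \eta\in\HH_v(y,y').
\end{equation}

\emph{Step 4: conclusion.} By Lemma~\ref{lem:ss}, we may assume that $A=P_{w'}AP_w$ with $w,w'$ admissible. Fix a non-zero $\xi\in\KK_{w'}(x,x')$. For any $\eta\in\KK_w(y,y')$ we have $u(A^*\xi,\eta)=u(\xi,A\eta)$. Applying \eqref{eq:corner} and $\Theta$ gives $\overline{A^*\xi}\otimes\eta=\bar\xi\otimes A\eta$. If $w\neq w'$, the two sides lie in different summands, so $A\eta=0$. If $w=w'$, then $A\eta=\lambda\eta$ with $\lambda$ independent of $\eta$.
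\end{proof}

\subsection{Cuspidal representations}

Call a walk \emph{trimmed} if it is trivial, a single dip, or cuspidal.

\begin{lemma}\label{lem:trim}
Each $u^w$ is a finite direct sum of representations $\pi_v$ with $v$ trimmed. The equivalence and its inverse preserve finitely supported vectors.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ss}, it suffices to treat $\pi_w$ with $w$ admissible. Let $s$ be a step down $f$. Deleting the first vertex is a bijection $X^{sv}\to X^v$. It identifies $u^{sv}$ with $u^v$, because $u_{p_f(x)p_f(y)}u_{xy}=u_{xy}$. So the representation on $\HH_s\boxtimes\KK_v$ is equivalent to $\pi_v$.

Suppose $w$ is non-trivial and does not begin with a dip. By Proposition~\ref{prop:fusion}(1), with $s$ a down step,
\begin{equation}\label{eq:trim}
\pi_w\cong\pi_{w'}\ \text{ if } w=sw',\qquad\quad\pi_w\cong\pi_{sw}\oplus\pi_{w'}\ \text{ if } w=\bar sw'.
\end{equation}
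The same holds at the other end. Let $e(w)$ be the number of ends at which $w$ lacks a dip, with $e(w)=0$ for trivial $w$. Since $sw$ begins with a dip in the second case, each walk on the right of \eqref{eq:trim} has a smaller value of $|w|+2e(w)$. Discarding zero summands, we end with trimmed walks.
\end{proof}

The next lemma is the key point. Intertwiners of representations need not preserve endpoints, but a dip at each end forces them to do so.

\begin{lemma}\label{lem:schur}
Let $w$ be cuspidal, let $v$ be trimmed, and let $\theta$ be an invariant function on $S^{|w|+1}\times S^{|v|+1}$. There is a scalar $\lambda$ such that
\[
\sum_{\bx\in X^w,\ \by\in X^v}\xi(\bx)\,\overline{\eta(\by)}\,\theta(\bar\bx,\by)=\delta_{v,w}\,\lambda\,\langle\eta,\xi\rangle\qquad\text{for all }\xi\in\KK_w^0,\ \eta\in\KK_v^0 .
\]
\end{lemma}

\begin{proof}
We may take $\xi\in\KK_w(x,x')$ and $\eta\in\KK_v(y,y')$. Let $g,g'$ be the types of $[x,y]$ and $[y',x']$. Then $w^\circ=\bar wgvg'$ is a closed walk, say of length $N$ at the type $c$. Define $\tilde\theta$ on $S^{N+1}$ by evaluating $\theta$ on the coordinates belonging to $\bar w$ and $v$. Adding a dummy variable and identifying two consecutive variables both preserve invariance, so $\tilde\theta$ is invariant.

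For $\bz\in X^{w^\circ}$ and $t\in X^c$, put $A_{\bz,t}=\tilde\theta(\bz)$ if $z_0=z_N=t$, and $A_{\bz,t}=0$ otherwise. Then
\[
(u^{w^\circ}A)_{\bz,t}=u_{z_0t}\Big(\sum_{\bz'}u_{\bz\bz'}\tilde\theta(\bz')\Big)u_{z_Nt}=\tilde\theta(\bz)\,u_{z_0t}u_{z_Nt}=(Au^c)_{\bz,t}.
\]
So $A\in\RR(c,w^\circ)$ by Proposition~\ref{prop:FFT}. The sum in the statement is therefore a linear combination of the numbers
\begin{equation}\label{eq:square}
\sum_{\bx,\by}\xi(\bx)\,\overline{\eta(\by)}\,\delta_\rho\big(x',\ \bar\bx\,[x,y]\,\by\,[y',x']\big),\qquad\rho\in\TT(c,w^\circ),
\end{equation}
with coefficients depending only on $\theta,g,g'$. We show that \eqref{eq:square} vanishes unless $g,g'$ are trivial, $v=w$, and $\rho$ pairs $w$ with $v$ identically. In that case it equals $\langle\eta,\xi\rangle$, so the lemma follows.

Suppose \eqref{eq:square} is non-zero. Draw $\rho$ in a square with top $w$, bottom $v$, left side $g$ and right side $g'$. If a string returned to its own side, some string would join consecutive points of that side. This is impossible, because caps kill $\xi$ and $\eta$ and geodesics do not backtrack.

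By planarity, the strings from $w$ to $g$ now pair an initial part of $w$ with an initial part of $g$, and these parts are equal as walks. Since $w$ begins with a dip and $g$ contains none, there is at most one such string. The same holds at the other three corners. As $|w|>2$, some string joins $w$ to $v$. Hence $v$ is non-trivial, and no string joins $g$ to $g'$.

The leftmost string from $w$ to $v$ joins the $i$th step of $w$ to the $j$th step of $v$, where $i,j\in\{1,2\}$. These are the same step of $Y$. In both walks the first step goes down and the second goes up, so $i=j$. If $i=j=2$, then $w$ and $v$ begin with the same dip $bab$. The side $g$ then consists of the first step $ba$ of $w$ followed by the reverse $ab$ of the first step of $v$. So $g$ is a dip, which is impossible. Hence $i=j=1$ and $g$ is trivial. Likewise $g'$ is trivial, and all strings join $w$ to $v$.
\end{proof}

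Let $\pi_0$ be the representation $(u_{xy})$ on $\ell^2(S)$. Put
\[
\cA_0=\spn\{u_{xy}:x,y\in S\},\qquad\cA_w=\spn\{u(\xi,\eta):\xi,\eta\in\KK_w^0\}\quad(w\text{ cuspidal}).
\]
For $i$ equal to $0$ or a cuspidal walk, put $\II_i=\{\hat\alpha:\alpha\in\cA_i\}$.

\begin{prop}\label{prop:split}
The algebra $\hat\cA$ is the direct sum of the $*$-ideals $\II_i$. Each $\pi_i$ is injective on $\II_i$ and zero on the other summands. For cuspidal $w$, the image $\pi_w(\II_w)$ is the span of the rank-one operators $|\xi\rangle\langle\eta|$ with $\xi,\eta\in\KK_w^0$.
\end{prop}

\begin{proof}
The coefficients of a trivial walk or a single dip lie in $\cA_0$. So $\cA=\sum_i\cA_i$ by Lemma~\ref{lem:trim}. Let $w$ be cuspidal and $v$ trimmed, and fix $\eta\in\KK_w^0$ and $\eta'\in\KK_v^0$. The function $\theta(\bar\bx,\by)=\varphi\big(u(e_\bx,\eta)^*u(e_\by,\eta')\big)$, defined on all tuples, is invariant. By Lemma~\ref{lem:schur},
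\begin{equation}\label{eq:orth}
\varphi\big(u(\xi,\eta)^*u(\xi',\eta')\big)=\delta_{v,w}\,\lambda(\eta,\eta')\,\langle\xi',\xi\rangle\qquad(\xi\in\KK_w^0,\ \xi'\in\KK_v^0).
\end{equation}
Thus the $\cA_i$ are mutually orthogonal for the inner product $\varphi(\alpha^*\beta)$. Now $\pi_i(\hat\alpha)=0$ exactly when $\alpha$ is orthogonal to $\cA_i$. So $\pi_i$ is injective on $\II_i$ and kills the other $\II_j$. It follows that the sum is direct, and that $\II_i=\bigcap_{j\neq i}\ker\pi_j$ is a $*$-ideal.

For $\alpha=u(\xi,\eta)$, equation \eqref{eq:orth} says that $\pi_w(\hat\alpha)\eta'=\lambda(\eta,\eta')\xi$. The matrix of this operator has finite rows, so it is $|\xi\rangle\langle\eta^\sharp|$ for some $\eta^\sharp\in\KK_w^0$ independent of $\xi$. Since $\pi_w\neq0$, some $\eta^\sharp$ is non-zero. As $\xi$ is arbitrary and $\pi_w(\II_w)$ is a $*$-algebra, we obtain all the stated rank-one operators.
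\end{proof}

\subsection{Elementary representations}

For $x,y$ of the same type, let $\mu_{xy}$ be the invariant probability measure on the coset $\{\gamma\in\Gamma:\gamma y=x\}$. We have $\mu_{xy}^*=\mu_{yx}$ and $\delta_\gamma*\mu_{xy}=\mu_{\gamma x,y}$. So the $\mu_{xy}$ span a convolution $*$-algebra $\JJ$. Let $\Lambda$ be the permutation representation of $\Gamma$ on $\ell^2(S)$.

\begin{prop}\label{prop:hecke}
The representation $\Lambda$ is injective on $\JJ$, and $\Lambda(\JJ)=\pi_0(\II_0)$. Consequently, the non-degenerate $*$-representations of $\II_0$ correspond to the elementary representations of $\Gamma$, with the same intertwiners.
\end{prop}

\begin{proof}
For $\nu\in\JJ$ we have $\nu*\mu_{yz}=\sum_x\Lambda(\nu)_{xy}\mu_{xz}$. So $\Lambda(\nu)=0$ implies $\nu*\nu^*=0$, and hence $\nu=0$.

The $(x',y')$ entry of $\pi_0(\widehat{u_{xy}})$ is $\varphi(u_{xy}u_{x'y'})$. As a function of $x'$, it is $\Gamma_x$-invariant and sums to $\varphi(u_{xy})$. By \eqref{eq:geo} it is supported on those $x'$ for which $[x,x']$ and $[y,y']$ have the same type. These $x'$ form a single $\Gamma_x$-orbit, by Lemma~\ref{lem:trans}. Therefore
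\[
\pi_0(\widehat{u_{xy}})=\varphi(u_{xy})\,\Lambda(\mu_{xy}),
\]
and $\varphi(u_{xy})>0$ when $x,y$ have the same type. This gives $\II_0\cong\JJ$.

An elementary representation of $\Gamma$ integrates to a non-degenerate representation of $\JJ$. Conversely, a non-degenerate $*$-representation $\sigma$ of $\JJ$ comes from the unique representation of $\Gamma$ given by $\gamma\,\sigma(\nu)\xi=\sigma(\delta_\gamma*\nu)\xi$. This is well defined and unitary because $(\delta_\gamma*\nu)^**(\delta_\gamma*\nu')=\nu^**\nu'$. It is continuous and elementary because $\sigma(\mu_{xy})\xi$ is fixed by $\Gamma_x$. The same formula shows that the intertwiners agree.
\end{proof}

For an isometric representation $L$ and $x\in X^a$, write $L_x=L_a$. A \emph{realisation} of $L$ is a unitary representation of $\Gamma$ on a space $\HH_L$, together with isometries $\iota_x:L_x\to\HH_L$ whose ranges span a dense subspace, such that
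\begin{equation}\label{eq:real}
\gamma\iota_x=\iota_{\gamma x},\qquad\iota_xV_f=\iota_{p_f(x)},\qquad\sum_{x\in p_f^{-1}(y)}\iota_x=n_f\,\iota_yV_f^* .
\end{equation}
The gluing in the next proof is in the spirit of Bo\.zejko's construction of positive-definite kernels \cite{Boz}. For a finite set $F$, we write $\ell^2_0(F)$ for the functions on $F$ with sum zero.

\begin{prop}\label{prop:quiver}
Every $L$ has a realisation, and $L\mapsto\HH_L$ is an equivalence from the isometric representations of $Y$ onto the elementary representations of $\Gamma$.
\end{prop}

\begin{proof}
\emph{Every elementary representation $\HH$ is a realisation.} Let $L_a$ be the space of equivariant maps $X^a\to\HH$, normed so that evaluation $\iota_x$ is an isometry onto $\HH^{\Gamma_x}$. Let $V_f$ be composition with $p_f$. The first two relations in \eqref{eq:real} are clear. For the third, if $p_f(x)=y$, then the $\Gamma_y$-average of $\iota_x$ is $\iota_y\iota_y^*\iota_x=\iota_yV_f^*$.

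\emph{Morphisms.} Consider any realisation, a geodesic type $g$, and $x$ of the initial type of $g$. We claim that
\begin{equation}\label{eq:poly}
\sum_{y\,:\,[x,y]\text{ has type }g}\iota_y=\iota_x\,q_g,
\end{equation}
where $q_g$ is a polynomial in the $V_f$ and $V_f^*$ that depends only on $g$. By \eqref{eq:real}, such a formula holds for the sum over the endpoints of all walks of type $g$ from $x$. The non-geodesic walks end nearer to $x$, and the multiplicity of an endpoint $y$ depends only on the type of $[x,y]$, by Lemma~\ref{lem:trans}. So the claim follows by induction on $|g|$.

The left side of \eqref{eq:poly} is $|\Gamma_xy|$ times the $\Gamma_x$-average of any one of its terms. Hence $\iota_xL_x=\HH_L^{\Gamma_x}$ and $\iota_x^*\iota_y=q_g/|\Gamma_xy|$. By the first fact and \eqref{eq:real}, an intertwiner of realisations restricts to a morphism $L\to L'$. By the second, a morphism $t:L\to L'$ intertwines the finite Gram matrices $(\iota_x^*\iota_y)$ and $(\iota_x'^{\,*}\iota_y')$, and hence their square roots. So $\iota_x\zeta\mapsto\iota_x't\zeta$ extends to an intertwiner of norm at most $\|t\|$. These two constructions are mutually inverse.

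\emph{Existence.} For an arrow $f:a\to b$ and $y\in X^b$, put $F=p_f^{-1}(y)$, and call $\{y\}\cup F$ a \emph{star}. Each edge of $S$ lies in exactly one star. Put
\[
N_f=\ker V_f^*,\qquad M_{f,y}=L_b\oplus\big(N_f\otimes\ell^2_0(F)\big).
\]
Let $j_y$ be the inclusion of $L_b$. For $z\in F$ put
\[
j_z\zeta=V_f^*\zeta\oplus\big((1-V_fV_f^*)\zeta\otimes\hat e_z\big),
\]
where $\hat e_z$ is the normalised projection of $e_z$ to $\ell^2_0(F)$. The second summand is absent if $n_f=1$, in which case $V_f$ is unitary. These maps are isometries, their ranges span $M_{f,y}$, and they satisfy the last two relations in \eqref{eq:real}. For distinct $z,z'$ in the star, $j_z^*j_{z'}$ depends only on $f$ and the types of $z,z'$.

Start from $L_x$ for any vertex $x$, and attach the stars in order of distance from $x$. Each new star meets the part already built in one vertex $z$. Identify $j_zL_z$ with the existing copy of $L_z$, and add $M_{f,y}\ominus j_zL_z$ as an orthogonal summand. The completion is a Hilbert space $\HH_L$ with isometries $\iota_z$. By induction, $\iota_z^*\iota_{z'}$ is the product, over the stars traversed by $[z,z']$, of the operators $j_{\mathrm{entry}}^*j_{\mathrm{exit}}$. This depends only on the type of $[z,z']$. So $\gamma\iota_z=\iota_{\gamma z}$ defines a unitary representation, which is a realisation of $L$.
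\end{proof}

We let $\pi_L$ be the representation of $\hat\cA$ on $\HH_L$ that vanishes on the cuspidal ideals and is given on $\II_0$ by Proposition~\ref{prop:hecke}. Since $\nu\in\JJ$ sends $\iota_y$ to $\sum_x\Lambda(\nu)_{xy}\iota_x$, we have
\begin{equation}\label{eq:piL}
\pi_L(\omega)\,\iota_y=\sum_x\omega(u_{xy})\,\iota_x\qquad(\omega\in\hat\cA).
\end{equation}
In other words, the corepresentation sends $\iota_y\zeta\otimes\alpha$ to $\sum_x\iota_x\zeta\otimes u_{xy}\alpha$. Its restriction to $\Gamma$ is the realisation of $L$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Lemma~\ref{lem:functor} and Propositions~\ref{prop:basis} and~\ref{prop:FFT}.

By Proposition~\ref{prop:split}, a non-degenerate $*$-representation of $\hat\cA$ is the orthogonal sum of non-degenerate representations of the $\II_i$, and intertwiners respect this decomposition. For cuspidal $w$, the ideal $\II_w$ is spanned by a system of matrix units, so its representations are the multiples of $\pi_w$. The representations of $\II_0$ are described by Propositions~\ref{prop:hecke} and~\ref{prop:quiver}. This proves (2).

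For (3), the root $o$ is the only vertex of its type. So for closed walks at $o$, the spaces $\HH_w$ are finite-dimensional, all operators preserve endpoints, and $\boxtimes$ is the ordinary tensor product. By (1), Lemma~\ref{lem:ss} and Proposition~\ref{prop:fusion}, the stated $\pi_w$ are irreducible and inequivalent, with the stated dimensions and fusion rules. Each non-zero $u_{xy}$ is a coefficient of $u^{g\bar g}$, where $g$ is the type of $[o,x]$. So the coefficients of these $\pi_w$ span $\cA$, and the list is complete.
\end{proof}

\section{Tensor products and examples}\label{sec:tensor}

\subsection{Tensor products}

Here we regard $\boxtimes$-products as representations of $\G$. They are decomposed into simple objects by Proposition~\ref{prop:fusion}(3), and then into trimmed $\pi_v$ by \eqref{eq:trim}. A trimmed $\pi_v$ that is not cuspidal is a subrepresentation of $\pi_0$, and so has the form $\pi_L$. Recall that $N_f=\ker V_f^*$ and that $d_f$ is the dip along $f$.

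\begin{thm}\label{thm:tensor}
Let $w,w'$ be admissible walks, with $w$ starting at $c$, and let $L,L'$ be isometric representations. Then
\begin{align}
\pi_w\otimes\pi_{w'}&\cong\bigoplus_g\KK_w\boxtimes\KK_g\boxtimes\KK_{w'},\label{eq:t1}\\
\pi_L\otimes\pi_w&\cong(L_c\otimes\pi_w)\oplus\bigoplus_{f,g}N_f\otimes(\KK_{d_fg}\boxtimes\KK_w),\label{eq:t2}\\
\pi_L\otimes\pi_{L'}&\cong\pi_{L''}\oplus\bigoplus_{f,g,f'}N_f\otimes N'_{f'}\otimes\pi_{d_fgd_{f'}},\label{eq:t3}
\end{align}
and the mirror image of \eqref{eq:t2} holds for $\pi_w\otimes\pi_L$. The sums run over the arrows $f,f'$ and geodesic types $g$ for which the concatenations are defined, and inadmissible walks contribute zero. The representation $L''$ corresponds to the elementary $\Gamma$-subrepresentation of $\HH_L\otimes\HH_{L'}$ generated by the spaces $\iota_zL_z\otimes\iota'_zL'_z$, $z\in S$.
\end{thm}

\begin{proof}
For \eqref{eq:t1}, send $e_\bx\otimes e_\by$ to $e_{\bx[x_m,y_0]\by}$, where $m=|w|$. This is an intertwiner by Lemma~\ref{lem:univ}, and it is a unitary onto the right side.

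For \eqref{eq:t2}, recall that the construction of $\HH_L$ can start at any vertex $x$. It gives
\begin{equation}\label{eq:stars}
\HH_L=\iota_xL_x\oplus\bigoplus_{(f,y)}N_f\otimes\ell^2_0\big(p_f^{-1}(y)\setminus[y,x]\big).
\end{equation}
Here $\zeta\otimes\xi$ is the vector $\beta_f\sum_z\xi(z)\iota_z\zeta$, with $\beta_f=(1-1/n_f)^{1/2}$. If $[y,x]$ has type $g$, then the definition of the caps identifies $\ell^2_0(p_f^{-1}(y)\setminus[y,x])$ with $\KK_{d_fg}(y,x)$, through the coordinate $x_1$. For other $g$ the latter space is zero. Hence the maps
\[
\zeta\otimes e_\by\mapsto\iota_{y_0}\zeta\otimes e_\by,\qquad\zeta\otimes e_{\bx\by}\mapsto\beta_f\,\iota_{x_1}\zeta\otimes e_\by\qquad(\bx\in X^{d_fg},\ \by\in X^w)
\]
restrict to a unitary from the right side of \eqref{eq:t2} onto the left. They are intertwiners by \eqref{eq:piL}, because summing $u_{\bx\bx'}$ over a row index $x_i$ deletes the corresponding factor.

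For \eqref{eq:t3}, let $\HH''$ be the closed span of the spaces $\iota_zL_z\otimes\iota_z'L_z'$. Since $u_{xz}u_{x'z}=\delta_{x,x'}u_{xz}$, these vectors transform as in \eqref{eq:piL}. So $\HH''$ carries $\pi_{L''}$. For an admissible walk $v=d_fgd_{f'}$ of length $m$, the formula
\[
\zeta\otimes\zeta'\otimes e_\bx\longmapsto\beta_f\beta_{f'}\,\iota_{x_1}\zeta\otimes\iota'_{x_{m-1}}\zeta'
\]
gives an intertwiner $\Phi_v$ on $N_f\otimes N'_{f'}\otimes\KK_v^0$, for the same reason as before. It is isometric on each $N_f\otimes N'_{f'}\otimes\KK_v(y,y')$. As $v$ is cuspidal, $\II_v$ acts by all finite-rank operators on $\KK_v^0$, so $\Phi_v$ is an isometry. By Proposition~\ref{prop:split}, the ranges of the $\Phi_v$ are orthogonal to each other and to $\HH''$.

It remains to show that the sum of these spaces contains each $\iota_xL_x\otimes\iota'_{x'}L'_{x'}$. We use induction on $d(x,x')$, the case $x=x'$ being trivial.

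Suppose first that $x,x'$ lie in one star $\{y\}\cup F$. Then $\HH''$ contains $L_y\otimes M'_{f,y}$ and $M_{f,y}\otimes L'_y$, because $\iota_yL_y\subseteq\iota_zL_z$ for $z\in F$, and likewise for $L'$. It also contains each $N_f\otimes N'_f\otimes\hat e_z\otimes\hat e_z$. The orthogonal complement of the vectors $\hat e_z\otimes\hat e_z$ in $\ell^2_0(F)\otimes\ell^2_0(F)$ is $\KK_{d_fd_f}(y,y)$. So the sum contains all of $M_{f,y}\otimes M'_{f,y}$.

Otherwise, let $(f,y)$ and $(f',y')$ be the first and last stars traversed by $[x,x']$. Let $z$ be the exit from the first and $z'$ the entry to the last. Modulo tensors attached to the closer pairs $(z,x')$, $(x,z')$ and $(z,z')$, our space lies in
\[
(M_{f,y}\ominus\iota_zL_z)\otimes(M'_{f',y'}\ominus\iota'_{z'}L'_{z'}).
\]
As in \eqref{eq:stars}, this is the image of $N_f\otimes N'_{f'}\otimes\KK_v(y,y')$, where $v=d_fgd_{f'}$ and $g$ is the type of $[y,y']$. This completes the induction.
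\end{proof}

\subsection{Examples}

\begin{example}[Homogeneous rooted trees]
By Remark~\ref{rem:BR} and Theorem~\ref{thm:main}(1), the operators $T_\rho$ of \cite{BR} are linearly independent in every morphism space exactly when $|X|\ge4$. For $|X|=2$, all relations follow from
\[
1-E_1-2E_2+E_1E_2+E_2E_1=0
\]
and its mirror image, imposed along each arrow, where $E_i=C_i^*C_i$ on the run $baba$. For $|X|=3$, they follow from the Jones--Wenzl relations on five strings.

The irreducible representations of $\mathbb{A}_X$ are indexed by all Dyck paths if $|X|\geq4$. For $|X|=2$ and $|X|=3$, we exclude the paths that make three, respectively five, consecutive steps between the same two heights. The dimension is $\prod Q_k(\sqrt{|X|})$, taken over the lengths $k$ of the maximal runs.
\end{example}

\begin{example}[Regular trees]
Let $\Pi$ be the unrooted regular tree of degree $n\ge3$. Then $Y$ is
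\[
\text{vertex}\xleftarrow{\ f\ }\text{flag}\xrightarrow{\ h\ }\text{edge},\qquad n_f=n,\quad n_h=2 .
\]
An isometric representation is the same as a Hilbert space $L_{\mathrm{flag}}$ with two projections $V_fV_f^*$ and $V_hV_h^*$, that is, a unitary representation of the infinite dihedral group. There are four irreducible ones of dimension one, and a family of dimension two indexed by an angle in $(0,\pi/2)$. Those with $V_f\neq0$ give the spherical representations of $\Gamma$, and the other two give the special representations. All of these extend to $\G$.

The remaining irreducible representations of $\G$ are the cuspidal $\pi_w$. Writing $f^k$ for a run of length $k$, and starting at the vertex type, the cuspidal walks are
\[
f^{k}\quad(k\ge4\text{ even})\qquad\text{and}\qquad f^{k_0}h^2f^{k_1}h^2\cdots h^2f^{k_r}\quad(r\ge1),
\]
where $k_0,k_r\ge3$ are odd and the other $k_i\geq2$ are even. For $n=3$, all exponents must also be at most $4$. Since the infinite dihedral group is of type I, Theorem~\ref{thm:main}(2) shows that $\G$ is of type I.
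\end{example}

\begin{remark}
For a general tree, the isometric representations in Theorem~\ref{thm:main}(2) cannot be replaced by a list. Those with every $V_f$ unitary are the unitary representations of the free group $\pi_1(Y)$. So $\G$ is not of type I when $Y$ has two independent cycles.
\end{remark}

\end{document}
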